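\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[inner=2.5cm,outer=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\T{\mathbb{T}}
\def\VN{V\~u Ng\d{o}c}

\begin{document}

\title{\sc Liouville volumes and spectral detection of non-degenerate and semitoric integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the semiclassical joint spectrum of an arbitrary integrable system of Berezin-Toeplitz operators decides whether the singularities of the classical system are non-degenerate, and whether this system is semitoric. This answers two questions of Sepe and \VN, for any number $n$ of degrees of freedom and without using multiplicities. In the first part of the paper we establish a gap for Liouville volumes. The largest volume of the preimage of a ball of radius $r$ is of order $r^n |\ln r|^d$ for a non-degenerate system, and at least of order $r^{n-1/6}$ for any other system; the exponent $1/6$ is optimal. In the second part we read this gap on the joint spectrum. As a consequence, simple semitoric systems, such as the coupled angular momenta, are determined by their joint spectrum among all integrable systems.
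\end{abstract}

\section{Introduction}

\subsection{A model and two questions}

On $\S^2 \times \S^2$, with the area forms of the two factors multiplied by $R_1 < R_2$, consider the \emph{coupled angular momenta} of Sadovski\'i and Zhilinski\'i \cite{SZ}:
\begin{equation}
J = R_1 z_1 + R_2 z_2, \qquad H = (1-t) z_1 + t(x_1x_2 + y_1y_2 + z_1z_2), \qquad t \in [0,1]. \label{eq:cam}
\end{equation}
Le Floch and Pelayo \cite{LFP} found two values $t^- < t^+$ at which a fixed point of this system is degenerate. Between these values the point is of focus-focus type, and outside it is elliptic. They also quantized the system, and observed that one of its symplectic invariants, being a volume, can be obtained by counting joint eigenvalues. In the focus-focus regime, their numerical computations show eigenvalues accumulating at a logarithmic rate near the critical value.

In that example the type of the singularity is computed from the formulas and then compared with the spectrum. One would like to go in the other direction, knowing nothing about the system. Sepe and \VN{} \cite[Section 6]{SV} pose two open questions to this effect.
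\begin{enumerate}
\item Does the joint spectrum of a general quantum integrable system tell whether all its singularities are non-degenerate?
\item If they are, does it tell whether the system is semitoric?
\end{enumerate}
We answer both in the affirmative. The idea that we take from \cite{LFP} is to count joint eigenvalues in order to measure Liouville volumes. We apply it to shrinking windows, and we show that accumulation at most like a power of a logarithm \emph{characterizes} non-degeneracy.

\subsection{Past works}

The joint spectrum determines the image of the momentum map under very general assumptions \cite{PPV,PV}. Finer inverse results assume that the class of the system is known. Toric systems were treated by Charles, Pelayo and \VN{} \cite{CPV}. For simple semitoric systems, after the partial result \cite{LFPV}, Le Floch and \VN{} \cite{LFV} proved that the joint spectrum determines the isomorphism class. Their theorem compares two systems which are both assumed to be simple and semitoric. We know of no earlier answer to the two questions above.

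Logarithmic accumulation of eigenvalues is known for specific non-degenerate singularities, through singular Bohr-Sommerfeld rules \cite{CP,CV,VN00}. These rules start from a normal form, so they give no information on an unknown singularity. In one degree of freedom, the volumes attached to a saddle and to a cusp are classical \cite{AGV}. In higher dimension the critical points are not isolated, the degenerate ones are not classified, and the commutation relations have to be used in an essential way. Our argument needs neither singular Bohr-Sommerfeld rules nor Eliasson's normal form.

We borrow two further ideas. Yomdin's bounds on the fibers of smooth maps \cite{Y83,Y85} allow us to dispense with multiplicities. The link between periodic flows and clusters of eigenvalues, which we use to detect the torus action, goes back to Helton \cite{Hel}.

\subsection{Main results}

Throughout, $(M,\omega)$ is a compact connected symplectic manifold of dimension $2n$, with Liouville measure $\mu = \omega^n/n!$. We write $B(c,r)$ for an open ball in $\R^n$ and $|E|$ for the Lebesgue measure of a set $E$. The letter $C$ denotes positive constants, and $a \asymp b$ means $C^{-1} b \leq a \leq Cb$.

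\subsubsection{Symplectic geometry of classical systems}

\begin{dfn}
An \emph{integrable system} is a smooth map $F = (f_1,\ldots,f_n): M \to \R^n$ whose components Poisson commute and whose differential has rank $n$ almost everywhere. It is \emph{non-degenerate} if all its critical points are non-degenerate (see Section \ref{sect:crit}). For $n \geq 2$, it is \emph{semitoric} if it is non-degenerate, has no hyperbolic component, and $f_1,\ldots,f_{n-1}$ generate an effective action of $\T^{n-1} = \R^{n-1}/2\pi\Z^{n-1}$. A semitoric system with $n=2$ is \emph{simple} if no level set of $f_1$ contains two focus-focus points.
\end{dfn}

Since $F$ is a submersion almost everywhere, the measure $\nu = F_*\mu$ has a density $\rho$. For a non-degenerate point $m$, let $d(m)$ be the number of its hyperbolic components plus the number of its focus-focus components, a focus-focus pair counting once.

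\begin{thm}
\label{thm:classical}
Let $F$ be an integrable system.
\begin{enumerate}
\item If $F$ is non-degenerate and $d = \max_m d(m)$, then $\|\rho\|_{L^p} \leq C p^d$ for all $p \in [1,\infty)$, and
\[ \sup_{c} \nu(B(c,r)) \asymp r^n |\ln r|^d \qquad \text{as } r \to 0. \]
\item If $F$ has a degenerate point, then $\rho \notin L^{6n}(\R^n)$, and for small $r$,
\[ \sup_{c} \nu(B(c,r)) \geq C^{-1} r^{n - \frac{1}{6}}. \]
\end{enumerate}
For every $n$, the exponent $\frac{1}{6}$ is optimal.
\end{thm}

\subsubsection{Spectral properties of quantum systems}

Assume now that $M$ is K\"ahler and prequantizable. A \emph{quantum integrable system} is a family $T_{1,k},\ldots,T_{n,k}$ of commuting self-adjoint Berezin-Toeplitz operators whose principal symbols form an integrable system $F$. Its joint spectrum is a finite set $\Sigma_k \subset \R^n$, which we consider \emph{without multiplicities}. We attach three objects to the sequence $(\Sigma_k)$. The first is the density
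\[ \sigma(c) = \limsup_{j \to \infty} \ \limsup_{k \to \infty} \left(\frac{2\pi}{k}\right)^n \frac{\#\left(\Sigma_k \cap B(c,1/j)\right)}{|B(c,1/j)|}. \]
The second is the set $Z(\sigma)$. Here, for a measurable function $s$, we denote by $Z(s)$ the set of points having no neighborhood on which $s$ is essentially bounded. For the third, let $\tau \in \R^{n-1} \times \{0\}$ and set
\[ \Theta_{\tau}(c) = \lim_{\delta \to 0} \ \limsup_{k \to \infty} \ \max \left\{ \left| e^{ik\langle \tau,\lambda \rangle} - e^{ik \langle \tau,\lambda' \rangle} \right| \ : \ \lambda, \lambda' \in \Sigma_k \cap B(c,\delta) \right\}, \]
with $\max \emptyset = 0$. Let $\mathcal{P} \subset \R^{n-1}$ be the set of those $\tau$ for which $\Theta_{\tau}$ vanishes almost everywhere. When $n=2$, the condition $2\pi \in \mathcal{P}$ says that the joint spectrum is locally arranged along nearly vertical lines whose distances are multiples of $1/k$.

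\begin{thm}
\label{thm:quantum}
Fix $p$ with $6n < p < \infty$. For any quantum integrable system, the following holds.
\begin{enumerate}
\item $F$ is non-degenerate if and only if $\sigma \in L^p(\R^n)$. More precisely, $F^{-1}(c)$ contains no degenerate point if and only if $\sigma$ is $L^p$ on some neighborhood of $c$.
\item If $F$ is non-degenerate, it has no hyperbolic component if and only if $Z(\sigma)$ has zero $(n-1)$-dimensional Hausdorff measure.
\item For $n \geq 2$, $F$ is semitoric if and only if the conditions in items 1 and 2 hold and $\mathcal{P} = 2\pi \Z^{n-1}$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:iso}
Consider two quantum integrable systems with $n$ degrees of freedom, possibly on different manifolds, with principal symbols $F$ and $F'$. Assume that the Hausdorff distance between their joint spectra is $o(k^{-1})$.
\begin{enumerate}
\item If $F'$ is non-degenerate, semitoric, or simple semitoric, then so is $F$.
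\item If $F'$ is simple semitoric and the joint spectra are equal, then $F$ and $F'$ are isomorphic semitoric systems.
\end{enumerate}
\end{cor}

Item 2 is the theorem of \cite{LFV} on compact manifolds, with all assumptions on the singularities and symmetries of $F$ removed. It is deduced from that theorem and item 1.

\subsection{Structure of the article}

Section \ref{sect:classical} deals with the classical system and contains the proof of Theorem \ref{thm:classical}. In Section \ref{sect:quantum} we compare $\sigma$ with $\rho$, prove Theorem \ref{thm:quantum} and Corollary \ref{cor:iso}, and return to the coupled angular momenta. Two technical lemmas are proved in the appendix.

\section{Classical properties of $F$}
\label{sect:classical}

\subsection{Critical points, reduction and rescaling}
\label{sect:crit}

Let $m$ be a point where $dF$ has rank $\ell$ and corank $\kappa = n - \ell$. Let $L \subset T_mM$ be the isotropic subspace spanned by the Hamiltonian vector fields $X_{f_i}(m)$. If $f$ is a linear combination of the $f_i$ with $df(m) = 0$, its Hessian induces a quadratic form on the symplectic space $L^{\omega}/L$ of dimension $2\kappa$. These \emph{transverse Hessians} form an Abelian subalgebra of $\mathfrak{sp}(2\kappa,\R)$.

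\begin{dfn}
The point $m$ is \emph{non-degenerate} if this subalgebra is a Cartan subalgebra, that is, if it has dimension $\kappa$ and consists of semisimple elements. Regular points are non-degenerate, with $d(m) = 0$.
\end{dfn}

By Williamson's theorem \cite{Wil} (see \cite[Section 1.8]{BF}), $L^{\omega}/L$ then splits into symplectic blocks, and the subalgebra has a basis made of
\begin{enumerate}
\item a form $u^2 + v^2$ on each \emph{elliptic} block $\R^2$,
\item a form $uv$ on each \emph{hyperbolic} block $\R^2$,
\item the two forms $\Re(uv)$, $\Im(uv)$ on each \emph{focus-focus} block $\C^2$.
\end{enumerate}
In each case, the origin is the only critical point of the block.

By the Darboux-Carath\'eodory theorem, near any point $m$ there are coordinates $(y,\xi,z) \in \R^{\ell} \times \R^{\ell} \times \R^{2\kappa}$ such that, after an affine change of the target,
\begin{equation}
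F = (\xi, G(\xi,z)), \qquad G(\xi,z) = Q(z) + O(|\xi| + |z|^3). \label{eq:darboux}
\end{equation}
The $\kappa$ components of $Q$ are quadratic forms which span the algebra of transverse Hessians.

Our induction will need estimates which are stable under perturbation. A \emph{commuting system} on an open set $W \subset \R^{2n}$ is a pair $(\omega,F)$, where $\omega$ is a symplectic form and $F: W \to \R^n$ has Poisson commuting components; no independence is required. We give the set of commuting systems the topology of $C^{\infty}$ convergence on compact sets.

\begin{lm}
\label{lm:reduction}
Let $(\omega,F)$ be a commuting system with $df_1(m) \neq 0$. For $(\omega',F')$ close to $(\omega,F)$, there is a chart $(y,\xi,z) \in \R \times \R \times \R^{2n-2}$ near $m$, defined on a fixed box and depending continuously on $(\omega',F')$, in which
\[ F' = (f_1(m) + \xi, G'_{\xi}(z)). \]
For $(\omega',F') = (\omega,F)$ the chart is centered at $m$. The restriction $\omega'_{\xi}$ of $\omega'$ to the slice $\{y = 0, \ \xi = \mathrm{const}\}$ is symplectic, and $(\omega'_{\xi},G'_{\xi})$ is a commuting system. The point $(y,\xi,z)$ has the same corank and transverse Hessians for $F'$ as $z$ has for $G'_{\xi}$.
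\end{lm}

\begin{proof}
Fix a hypersurface through $m$ transverse to $X_{f_1}$, and functions $z$ vanishing at $m$ such that $(f_1,z)$ are coordinates on it. Then $\xi = f_1' - f_1(m)$ and $z$ are still coordinates on this hypersurface. Extend them by the flow of $f_1'$, and let $y$ be the time. The resulting chart depends continuously on $(\omega',F')$, and $F'$ does not depend on $y$. Each slice is transverse to the characteristics of a level set of $f_1'$, so it is the local symplectic reduction of this level set. The remaining claims follow.
\end{proof}

\begin{lm}
\label{lm:rescale}
Let $0$ be a non-degenerate point of rank zero of $(\omega,F)$, and let $Q$ be the quadratic part of $F$ at $0$. Every commuting system $(\omega',F')$ close to $(\omega,F)$ has a point $m'$ of rank zero close to $0$. Moreover, the commuting systems
\[ \omega'_s(x) = \omega'(m' + sx), \qquad F'_s(x) = s^{-2}\left( F'(m'+sx) - F'(m') \right) \]
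on $\{|x| < 2\}$ converge to $(\omega(0),Q)$ when $s \to 0$ and $(\omega',F') \to (\omega,F)$.
\end{lm}

\begin{proof}
By Williamson's theorem, some linear combination $f$ of the $f_i$ has an invertible Hessian at $0$. The same combination $f'$ of the $f_i'$ has a unique critical point $m'$ near $0$, and $m' \to 0$. The flows of the $f_i'$ preserve $f'$, so they fix $m'$. Hence $dF'(m') = 0$, and the convergence follows from Taylor's formula.
\end{proof}

\subsection{The upper bound at a non-degenerate point}

For a measure on $\R^n$, we denote by $\|\cdot\|_p$ the $L^p$ norm of its density, with the value $+\infty$ if there is no density.

\begin{prop}
\label{prop:upper}
Let $m$ be a non-degenerate point of a commuting system $(\omega,F)$. There exist a neighborhood $U$ of $m$, a neighborhood $\mathcal{U}$ of $(\omega,F)$ and a constant $C$ such that
\[ \| F'_*(\mathbf{1}_U \, dx) \|_p \leq C p^{d(m)} \qquad \text{for all } (\omega',F') \in \mathcal{U} \text{ and } p \in [1,\infty). \]
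\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n = 0$ being trivial. The statement is invariant under changes of coordinates and under affine changes of the target. Let $d = d(m)$.

\paragraph{When $m$ has positive rank.} We may assume that $df_1(m) \neq 0$, and use Lemma \ref{lm:reduction}. The origin is a non-degenerate point of $(\omega_0,G_0)$ with the same $d$, so the induction hypothesis provides $U_0$, $\mathcal{U}_0$ and $C_0$. If $\varepsilon$ and $\mathcal{U}$ are small, then $(\omega'_{\xi},G'_{\xi}) \in \mathcal{U}_0$ for $|\xi| < \varepsilon$. Let $\rho_{\xi}$ be the density of $(G'_{\xi})_*(\mathbf{1}_{U_0} dz)$. The image of $dy \, d\xi \, dz$ on the set $\{|y| < \varepsilon, \ |\xi| < \varepsilon, \ z \in U_0\}$ has density $2\varepsilon \rho_{\xi}(c')$ at the point $(f_1(m) + \xi, c')$. By Fubini's theorem, its $L^p$ norm is at most $(2\varepsilon)^{1+1/p} C_0 p^d$. For small $\mathcal{U}$, this set contains a fixed neighborhood of $m$ and the Jacobians of the charts are uniformly bounded. This settles the case of all points of positive rank in $n$ degrees of freedom.

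\paragraph{When $m$ has rank zero.} Take $m = 0$, with the quadratic part $Q$ of $F$ in Williamson's form, and let $A = \{1/2 \leq |x| \leq 1\}$. Each $x \in A$ is a non-degenerate point of positive rank for $Q$. Its components are the blocks in which $x$ vanishes, so $d(x) \leq d$. If in addition $Q(x) = 0$, then $x$ vanishes in all elliptic blocks. It is therefore non-zero in a hyperbolic or focus-focus block, and $d(x) \leq d-1$.

Apply the previous case to $(\omega(0),Q)$ at each $x \in A$. When $Q(x) \neq 0$, shrink the neighborhood of $x$ so that $|Q|$ is bounded below on it. Extract a finite cover. Let $A^0$ be the part of $A$ covered by the neighborhoods of points with $Q(x) = 0$, and let $A^1 = A \setminus A^0$. Note that $A^0$ is empty if $d = 0$. By Lemma \ref{lm:rescale}, there exist $\mathcal{U}$, $s_0 \leq 1$ and $\eta > 0$ such that for $(\omega',F') \in \mathcal{U}$ and $s \leq s_0$,
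\[ \|(F'_s)_*(\mathbf{1}_{A^0} dx)\|_p \leq C p^{d-1}, \qquad \|(F'_s)_*(\mathbf{1}_{A^1} dx)\|_p \leq C p^{d}, \qquad \eta \leq |F'_s| \leq \eta^{-1} \text{ on } A^1. \]

Let $s_j = 2^{-j}s_0$ for $j \geq 0$, and let $\rho_j^i$ be the density of $F'_*(\mathbf{1}_{m' + s_j A^i} \, dx)$ for $i = 0,1$. The rescaling multiplies volumes by $s_j^{2n}$ both in the source and in the target. Thus $\rho_j^i(c)$ is the density of $(F'_{s_j})_*(\mathbf{1}_{A^i} dx)$ at the point $s_j^{-2}(c - F'(m'))$, and
\[ \|\rho_j^0\|_{L^p} \leq C \, 2^{-2nj/p} p^{d-1}, \qquad \|\rho_j^1\|_{L^p} \leq C \, 2^{-2nj/p} p^{d}. \]
Since $\sum_j 2^{-2nj/p} \leq Cp$, the triangle inequality gives $\|\sum_j \rho_j^0\|_{L^p} \leq Cp^d$. The function $\rho_j^1$ is supported in the shell $\eta s_j^2 \leq |c - F'(m')| \leq \eta^{-1} s_j^2$, and any point lies in at most $K$ of these shells, where $K$ depends only on $\eta$. Consequently,
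\[ \Big\| \sum_j \rho_j^1 \Big\|_{L^p} \leq K \Big( \sum_j \|\rho_j^1\|_{L^p}^p \Big)^{1/p} \leq C p^d. \]
The sets $m' + s_jA$ cover the ball of center $m'$ and radius $s_0$, except for its center. For small $\mathcal{U}$ this ball contains $U = \{|x| < s_0/2\}$.
\end{proof}

\subsection{Lower bounds}

The next lemma, proved in the appendix, is the source of the exponent $1/6$.

\begin{lm}
\label{lm:square}
Let $\mathfrak{a} \subset \mathfrak{sp}(2\kappa,\R)$ be an Abelian subalgebra containing an element which is not semisimple. Then $\mathfrak{a}$ commutes with some $N \in \mathfrak{sp}(2\kappa,\R)$ such that $N \neq 0$ and $N^2 = 0$.
\end{lm}

\begin{prop}
\label{prop:lower}
Let $m \in M$ and let $r$ be small.
\begin{enumerate}
\item If $m$ is non-degenerate, then $\nu(B(F(m),r)) \geq C^{-1} r^n |\ln r|^{d(m)}$.
\item If $m$ is degenerate, there are points $c_r \to F(m)$ such that $\nu(B(c_r,r)) \geq C^{-1} r^{n-1/6}$. Moreover, $\rho$ is not $L^{6n}$ on any neighborhood of $F(m)$.
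\end{enumerate}
\end{prop}

\begin{proof}
We use the coordinates (\ref{eq:darboux}), with $y$ in a fixed small ball. Let
\[ E_R = \{ z \in \R^{2\kappa} \ : \ |z| \leq R, \ |Q(z)| \leq 1 \}. \]
If $|\xi| \leq r$ and $z \in r^{1/2} E_{r^{-1/6}}$, then $|z|^3 \leq r$ and $|Q(z)| \leq r$, so that $|F - F(m)| \leq Cr$. Therefore
\begin{equation}
\nu(B(F(m),Cr)) \geq C^{-1} r^n \, |E_{r^{-1/6}}|. \label{eq:tube}
\end{equation}

\paragraph{When $m$ is non-degenerate.} The set $\{|uv| \leq 1, \ |u| \leq R, \ |v| \leq R\}$ has volume $\asymp \ln R$, both in $\R^2$ and in $\C^2$. Taking the product over the blocks gives $|E_R| \geq C^{-1} (\ln R)^{d(m)}$, and item 1 follows from (\ref{eq:tube}).

\paragraph{When some transverse Hessian is not semisimple.} Let $N$ be given by Lemma \ref{lm:square}. The maps $\exp(tN) = \mathrm{Id} + tN$ preserve $Q$ and the volume. Choose a small ball $D \subset E_1$ and a linear form $\lambda$ such that $\lambda(Nz) \geq 1$ on $D$. For $z \in D$ and $t > 0$ we have $\lambda(\exp(tN)z) \geq \lambda(z) + t$. Hence there is $t_0 > 0$ such that $\exp(tN)D \cap D = \emptyset$ for $t \geq t_0$. The sets $\exp(jt_0N)D$, for integers $0 \leq j \leq R/C$, are then pairwise disjoint and contained in $E_R$. Thus $|E_R| \geq R/C$ for large $R$, and (\ref{eq:tube}) gives the estimate of item 2 with $c_r = F(m)$.

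\paragraph{When the components of $Q$ are linearly dependent.} We may assume that the last one vanishes. The set $\{|\xi| \leq r, \ |z| \leq r^{1/3}\}$ has volume $\asymp r^{\ell + 2\kappa/3}$. Its image lies in a box around $F(m)$ with $\ell + 1$ sides of length $O(r)$ and $\kappa - 1$ sides of length $O(r^{2/3})$. This box is covered by $O(r^{-(\kappa-1)/3})$ balls of radius $r$, so one of them has $\nu$-measure at least
\[ C^{-1} r^{\ell + 2\kappa/3 + (\kappa-1)/3} = C^{-1} r^{n-1/3}. \]

The last two cases cover all degenerate points. Finally, if $\rho$ were $L^{6n}$ near $F(m)$, H\"older's inequality would give
\[ \nu(B(c_r,r)) \leq \|\rho\|_{L^{6n}(B(c_r,r))} \, |B(c_r,r)|^{1 - \frac{1}{6n}} = o(r^{n-1/6}), \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
If $F$ is non-degenerate, we cover $M$ by finitely many of the neighborhoods in Proposition \ref{prop:upper} and obtain $\|\rho\|_{L^p} \leq Cp^d$. H\"older's inequality with $p = |\ln r|$ yields $\nu(B(c,r)) \leq C r^n |\ln r|^d$. The other estimates are in Proposition \ref{prop:lower}.

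For optimality, let $f$ be a function on $\S^2$ with one critical point of the form $c_0 + u^2 + v^3$, all the others being non-degenerate. Near $c_0$ the density of its push-forward measure is $O(|c-c_0|^{-1/6})$, by homogeneity of $u^2+v^3$, and its other singularities are at most logarithmic. Let $F = (f,z_2,\ldots,z_n)$ on $(\S^2)^n$, where $z_i$ is the height on the $i$-th factor. This system is degenerate and $\sup_c \nu(B(c,r)) \leq C r^{5/6} r^{n-1}$.
\end{proof}

\subsection{The largest torus in a fiber}

Let $c$ be a regular value. The fiber $F^{-1}(c)$ is a union of $N(c) < \infty$ Lagrangian tori. Each of them, say $\Lambda$, carries the measure obtained by dividing $\mu$ by $dc$, and we denote its total mass by $V(\Lambda)$. Then $\rho(c) = \sum_{\Lambda} V(\Lambda)$, and $\rho$ is continuous on the open set of regular values. Let $V(c) = \max_{\Lambda} V(\Lambda)$, with $V(c) = 0$ for an empty fiber. By Sard's theorem,
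\begin{equation}
V \leq \rho \leq N V \qquad \text{almost everywhere.} \label{eq:NV}
\end{equation}
Eigenvalues coming from different tori may coincide, so without multiplicities we can only count on seeing $V$. The function $N$ need not be bounded, but we have the following result of Yomdin \cite{Y85}, whose short proof is recalled in the appendix.

\begin{lm}
\label{lm:yomdin}
The function $N$ belongs to $L^q(\R^n)$ for every $q \in [1,\infty)$.
\end{lm}

We also use the quantitative Sard theorem \cite{Y83,YC}: for a smooth map on a compact manifold, the image of the set of points of rank at most $\ell$ has upper Minkowski dimension at most $\ell$.

\begin{prop}
\label{prop:between}
Let $s$ be a measurable function with $V \leq s \leq \rho$ almost everywhere. Then items 1 and 2 of Theorem \ref{thm:quantum} hold with $s$ in place of $\sigma$.
\end{prop}

\begin{proof}
Assume that $F^{-1}(c)$ has no degenerate point. Finitely many neighborhoods from Proposition \ref{prop:upper} cover the preimage of a ball around $c$, so $\rho$ and $s$ are $L^p$ on this ball. Conversely, assume that $s$ is $L^p$ near $c$. Since $\rho \leq Ns$ and $p > 6n$, Lemma \ref{lm:yomdin} and H\"older's inequality show that $\rho$ is $L^{6n}$ near $c$. By Proposition \ref{prop:lower}, $F^{-1}(c)$ has no degenerate point. The global statement follows since $s$ vanishes almost everywhere outside the compact set $F(M)$.

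Now let $F$ be non-degenerate. If $d(m) = 0$ at every point of $F^{-1}(c)$, then letting $p \to \infty$ in Proposition \ref{prop:upper} shows that $\rho$ is bounded near $c$. In the absence of hyperbolic components, $d(m) \geq 1$ forces the corank to be at least two. So $Z(s) \subset Z(\rho)$ is contained in the image of the points of rank at most $n-2$, and its $(n-1)$-dimensional measure is zero.

Assume instead that some point $m$ has a hyperbolic component. We claim that there is a hyperbolic point of corank one. By Lemma \ref{lm:reduction} we may assume that $m$ has rank zero. The quadratic model $Q$ has such a point, namely any point which vanishes in one hyperbolic block and in no other block. Hyperbolic points of corank one persist under perturbation: applying Lemma \ref{lm:reduction} $n-1$ times turns them into saddles of a function on a surface. By Lemma \ref{lm:rescale}, the rescaled system $F_{s'}$ has such a point for small $s' > 0$, and hence so does $F$.

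At this point, (\ref{eq:darboux}) and the Morse lemma with parameters give coordinates, not necessarily symplectic, in which $F = (\xi, g(\xi) + uv)$. Let $c = (\xi,g(\xi) + \varepsilon)$ be a regular value with $\varepsilon > 0$ small. The set
\[ \{ |y| < a, \ uv = \varepsilon, \ 0 < u < a, \ 0 < v < a \} \subset F^{-1}(c), \]
where $a$ is fixed and small, is connected and has mass at least $C^{-1} \int_{\varepsilon/a}^a du/u$. Hence $V(c) \geq C^{-1}|\ln \varepsilon|$. It follows that $Z(V)$, and therefore $Z(s)$, contains a piece of the graph of $g$, which has positive $(n-1)$-dimensional measure.
\end{proof}

We will also need the following standard connectedness property (compare \cite{VN07}).

\begin{lm}
\label{lm:connected}
Let $F$ be non-degenerate without hyperbolic components, and assume that the flows of $f_1,\ldots,f_{n-1}$ are $2\pi$-periodic. Then $N \leq 1$ almost everywhere.
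\end{lm}

\begin{proof}
Let $Y$ be a regular level set of $(f_1,\ldots,f_{n-1})$; it is connected \cite{Ati}. The critical points of $f_n|_Y$ are points of corank one of $F$, hence elliptic. So $f_n|_Y$ is a Morse-Bott function whose critical manifolds are torus orbits, with indices and coindices equal to $0$ or $2$. Its level sets are then connected \cite[Lemma 2.1]{Ati}. We conclude by Sard's theorem.
\end{proof}

\section{Quantization of $F$}
\label{sect:quantum}

\subsection{Berezin-Toeplitz operators}

Let $\mathcal{L} \to M$ be a holomorphic Hermitian line bundle with curvature $-i\omega$. Let $\mathcal{H}_k$ be the space of holomorphic sections of $\mathcal{L}^{\otimes k}$, possibly twisted by a fixed auxiliary line bundle. For $f \in C^{\infty}(M)$, the operator $T_k(f)$ is multiplication by $f$ followed by orthogonal projection onto $\mathcal{H}_k$. A Berezin-Toeplitz operator has an asymptotic expansion $T_k(g_0) + k^{-1}T_k(g_1) + \cdots$, and $g_0$ is its principal symbol. We use three known facts about a quantum integrable system.

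\paragraph{The Weyl law.} The counting measure of the joint spectrum \emph{with} multiplicities, multiplied by $(2\pi/k)^n$, converges weakly to $\nu$. This follows from the product and trace formulas \cite{BG,BMS} applied to polynomials in the $T_{i,k}$. Moreover, a point outside $F(M)$ has a neighborhood which is disjoint from $\Sigma_k$ for large $k$.

\paragraph{Coherent states and Egorov's theorem \cite{BG,Cha1}.} For each $m \in M$ there are unit vectors $v_k \in \mathcal{H}_k$ such that $\langle S_k v_k,v_k \rangle \to g_0(m)$ for every Berezin-Toeplitz operator $S_k$ with principal symbol $g_0$. For $\tau \in \R^n$, let $\varphi_{\tau}$ be the time one flow of $\langle \tau,F \rangle$ and let $U_k = \exp(ik \sum_i \tau_i T_{i,k})$. Then
\[ \| U_k^* T_k(f) U_k - T_k(f \circ \varphi_{\tau}^{\pm 1}) \| \to 0, \]
with a sign that depends on conventions and will not matter.

\paragraph{Regular Bohr-Sommerfeld rules \cite[Section 3]{Cha2}, \cite{Cha3}.} Let $\Lambda$ be a component of a regular fiber $F^{-1}(c)$. On a small ball around $c$ there are smooth maps $\mathcal{A}(\cdot,k) = \mathcal{A}_0 + k^{-1}\mathcal{A}_1 + O(k^{-2})$ with values in $\R^n$, the remainder being uniform with its derivatives. The components of $\mathcal{A}_0$ are the action integrals along a basis of cycles of the tori close to $\Lambda$. Every solution of
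\begin{equation}
\mathcal{A}(\lambda,k) \in \frac{2\pi}{k} \Z^n \label{eq:BS}
\end{equation}
lies within $O(k^{-\infty})$ of $\Sigma_k$. This comes from joint quasimodes supported near $\Lambda$, so the other components of the fiber play no role. If $F^{-1}(c) = \Lambda$, then conversely every point of $\Sigma_k$ near $c$ lies within $O(k^{-\infty})$ of a solution. By the action-angle theorem, $|\det d\mathcal{A}_0(c)| = V(\Lambda)$.

\subsection{Recovering non-degeneracy from the joint spectrum}

\begin{prop}
\label{prop:sigma}
At every regular value we have $V \leq \sigma \leq \rho$. The inequality $V \leq \sigma$ remains true if $\sigma$ is computed from any finite sets $\Sigma_k'$ at Hausdorff distance $o(k^{-1})$ from $\Sigma_k$.
\end{prop}

\begin{proof}
Forgetting multiplicities can only decrease the number of eigenvalues. Hence the Weyl law and the continuity of $\rho$ at a regular value $c$ give $\sigma(c) \leq \rho(c)$.

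Let $\Lambda \subset F^{-1}(c)$ be a torus with $V(\Lambda) = V(c)$, and let $\delta' < \delta$ be small. The solutions of (\ref{eq:BS}) in $B(c,\delta')$ are at mutual distance at least $(Ck)^{-1}$, and their number is equivalent to
\[ \left( \frac{k}{2\pi} \right)^n \int_{B(c,\delta')} |\det d\mathcal{A}_0|. \]
Each of them is within $o(k^{-1})$ of $\Sigma_k'$, so for large $k$ they give as many distinct points of $\Sigma_k' \cap B(c,\delta)$. We let $k \to \infty$, then $\delta' \to \delta$, and finally $\delta \to 0$.
\end{proof}

Items 1 and 2 of Theorem \ref{thm:quantum} follow from Propositions \ref{prop:between} and \ref{prop:sigma}.

\begin{rmk}
If multiplicities are known, the Weyl law gives $\nu$ itself. Theorem \ref{thm:classical} then also recovers the integer $d$, from a spectrum known only up to displacements of size $o(1)$.
\end{rmk}

\subsection{Recovering the torus action from the joint spectrum}

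\begin{prop}
\label{prop:periods}
Let $\Gamma = \{ \tau \in \R^{n-1} \times \{0\} : \varphi_{\tau} = \mathrm{Id} \}$. Then $\mathcal{P} \subset \Gamma$. If $N \leq 1$ almost everywhere, then $\mathcal{P} = \Gamma$.
\end{prop}

\begin{proof}
Assume that $\Theta_{\tau}(c) = 0$, let $m \in F^{-1}(c)$, and let $v_k$ be the coherent states at $m$. Since $\sum_i \|(T_{i,k} - c_i)v_k\|^2 \to 0$, for each $\delta > 0$ the component of $v_k$ on the joint eigenvalues outside $B(c,\delta)$ tends to zero. The operator $U_k$ acts on the joint eigenspace of $\lambda$ as $e^{ik\langle \tau,\lambda \rangle}$. So the equality $\Theta_{\tau}(c) = 0$ implies that $\|U_k v_k - \theta_k v_k\| \to 0$ for some complex numbers $\theta_k$ of modulus one. By Egorov's theorem, for every smooth $f$,
\[ f(\varphi_{\tau}^{\pm 1}(m)) = \lim_{k \to \infty} \langle T_k(f) U_k v_k, U_k v_k \rangle = \lim_{k \to \infty} \langle T_k(f) v_k, v_k \rangle = f(m). \]
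Thus $\varphi_{\tau}(m) = m$. If $\tau \in \mathcal{P}$, this holds for $\mu$-almost every $m$, because $\nu$ has a density. By continuity, $\tau \in \Gamma$.

Conversely, let $\tau \in \Gamma$. Outside $F(M)$ the function $\Theta_{\tau}$ vanishes. Let $c$ be a regular value whose fiber is a single torus. The closed orbits of $\langle \tau,F \rangle$ define a cycle on the nearby tori, whose action is $\pm\langle \tau,\lambda \rangle$ plus a constant on the torus $F^{-1}(\lambda)$. Hence there are $w \in \Z^n$ and $b \in \R$ such that $\langle w,\mathcal{A}_0(\lambda) \rangle = \langle \tau,\lambda \rangle + b$. By (\ref{eq:BS}), every $\lambda \in \Sigma_k$ near $c$ satisfies
\[ e^{ik\langle \tau,\lambda \rangle} = e^{-ikb} \, e^{-i \langle w,\mathcal{A}_1(\lambda) \rangle} + O(k^{-1}). \]
Since $\mathcal{A}_1$ is continuous, $\Theta_{\tau}(c) = 0$. If $N \leq 1$ almost everywhere, we obtain $\tau \in \mathcal{P}$.
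\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{thm:quantum}]
By items 1 and 2, we may assume that $F$ is non-degenerate without hyperbolic components. It is then semitoric if and only if $\Gamma = 2\pi\Z^{n-1}$. If either $\Gamma$ or $\mathcal{P}$ is equal to $2\pi\Z^{n-1}$, then $\Gamma$ contains $2\pi\Z^{n-1}$ by Proposition \ref{prop:periods}. Lemma \ref{lm:connected} then gives $N \leq 1$ almost everywhere, and therefore $\mathcal{P} = \Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
We use primes for the objects attached to $F'$. By Proposition \ref{prop:sigma},
\[ V \leq \sigma' \leq \rho', \qquad V' \leq \sigma \leq \rho \qquad \text{almost everywhere}. \]
If $F'$ is non-degenerate, then $V$ belongs to every $L^p$ with $p < \infty$, and Proposition \ref{prop:between} with $s = V$ shows that $F$ is non-degenerate. If $F'$ is semitoric, then $Z(V) \subset Z(\rho')$ has zero $(n-1)$-dimensional measure, so $F$ has no hyperbolic component. The functions $\Theta_{\tau}$ are not affected by displacements of size $o(k^{-1})$, so $\mathcal{P} = \mathcal{P}' = 2\pi\Z^{n-1}$. Hence $F$ is semitoric.

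In this case Lemma \ref{lm:connected} gives $V = \rho$ and $V' = \rho'$, whence $\rho = \rho'$ almost everywhere. It remains to see that for $n = 2$, the function $\rho$ decides simplicity. By Propositions \ref{prop:upper} and \ref{prop:lower}, the focus-focus values are the points of $Z(\rho)$. Let $(x_0,y_0)$ be one of them, and let $y_1 < y_0 < y_2$ be close to $y_0$. By \cite[Theorem 3.8]{VN07}, there are action coordinates $(x,I(x,y))$, continuous near $(x_0,y_0)$ and smooth off the vertical half-line above this point. Across the half-line, $\partial_x I$ jumps by the number of focus-focus points in the fiber, up to sign. Since $\rho = 4\pi^2 \partial_y I$, this number is the absolute value of the jump at $x_0$ of the derivative of
\[ x \mapsto \frac{1}{4\pi^2} \int_{y_1}^{y_2} \rho(x,y) \, dy = I(x,y_2) - I(x,y_1). \]
So $F$ and $F'$ have the same focus-focus values, with the same numbers of critical points. This proves item 1.

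Item 2 follows from item 1 and the main result of \cite{LFV}: two quantum simple semitoric systems with the same joint spectrum have isomorphic classical systems.
\end{proof}

\subsection{Quantum coupled angular momenta}

We return to the system (\ref{eq:cam}), with half-integers $R_1 < R_2$, and to its quantization $(\hat{J}_k,\hat{H}_k)$ from \cite[Section 4]{LFP}. By \cite[Section 2]{LFP}, it has a degenerate point exactly when $t$ is one of
\[ t^{\pm} = \frac{R_2}{2R_2 + R_1 \mp 2\sqrt{R_1R_2}}. \]
For the other values of $t$ it is simple semitoric, with one focus-focus point if $t^- < t < t^+$ and none otherwise; in particular $\sigma = \rho$ almost everywhere. Our results show that the three regimes are visible on the joint spectrum:
\begin{itemize}
\item for $t \notin [t^-,t^+]$, the density $\sigma$ is essentially bounded,
\item for $t^- < t < t^+$, it is essentially unbounded and belongs to every $L^p$ with $p < \infty$,
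\item for $t = t^{\pm}$, it belongs to no $L^p$ with $p > 12$.
\end{itemize}
Moreover, for $t \neq t^{\pm}$, any quantum integrable system with the same joint spectrum as $(\hat{J}_k,\hat{H}_k)$ has a classical system isomorphic to (\ref{eq:cam}).

\begin{rmk}
The precision $o(k^{-1})$ in Corollary \ref{cor:iso} cannot be replaced by $O(k^{-1})$. In \cite[Section 4]{LFP}, the height $z_i$ on a sphere of weight $R_i$ is quantized by an operator whose eigenvalues are the midpoints of a subdivision of $[-1,1]$ into $2kR_i$ equal intervals. Consider the system $(z_1,z_2)$ with weights $(1,1)$, and then with weights $(2,1/2)$. The two joint spectra are grids in $[-1,1]^2$ at Hausdorff distance $O(k^{-1})$. The first system is semitoric. The second is not, because the flow of $z_1$ has period $4\pi$.
\end{rmk}

\begin{rmk}
The proofs of items 1 and 2 of Theorem \ref{thm:quantum} are local over $\R^n$, and use only the Weyl law and the regular Bohr-Sommerfeld rules. They therefore apply, with $L^p_{\mathrm{loc}}$ in place of $L^p$, to any proper $F$ and any quantization for which these two facts hold. This includes commuting $\hbar$-pseudodifferential operators under the assumptions of \cite{Charb,VN00}.
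\end{rmk}

\appendix

\section{Appendix: proofs of technical results}

\begin{proof}[Proof of Lemma \ref{lm:square}]
Extend $\omega$ bilinearly to $\C^{2\kappa}$, and decompose this space into the joint generalized eigenspaces $E_{\alpha}$ of $\mathfrak{a}$, where $\alpha: \mathfrak{a} \to \C$ is linear. The form $\omega$ puts $E_{\alpha}$ and $E_{-\alpha}$ in duality, and $\omega(E_{\alpha},E_{\beta}) = 0$ for $\beta \neq -\alpha$.

By assumption there is an $\alpha$ such that the commuting nilpotent operators $A - \alpha(A)$, $A \in \mathfrak{a}$, do not all vanish on $E_{\alpha}$. Take a non-zero product of these operators on $E_{\alpha}$ with as many factors as possible, and a non-zero vector $u$ in its image. Then $u$ is a joint eigenvector of weight $\alpha$, and $u = (A - \alpha(A))w$ for some $A \in \mathfrak{a}$ and $w \in E_{\alpha}$. If $v$ is a joint eigenvector of weight $-\alpha$, then
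\[ \omega(u,v) = -\omega(w,Av) - \alpha(A)\,\omega(w,v) = 0. \]
So $u$ is orthogonal to all joint eigenvectors. By duality, the action of $\mathfrak{a}$ on $E_{-\alpha}$ is not scalar either, and the same construction gives a joint eigenvector $u'$ of weight $-\alpha$ which is orthogonal to all joint eigenvectors. Complex conjugation preserves the set of joint eigenvectors, so the span $W$ of $u,u',\bar{u},\bar{u}'$ is isotropic.

The quadratic form $q(z) = \omega(u,z)\,\omega(u',z)$ is non-zero, and it is invariant under $\mathfrak{a}$ because the two weights cancel. On $\R^{2\kappa}$, either $\Re q$ or $\Im q$ is a non-zero real invariant quadratic form. Let $N \in \mathfrak{sp}(2\kappa,\R)$ be its Hamiltonian vector field. Then $N \neq 0$ and $N$ commutes with $\mathfrak{a}$. After complexification, $N$ takes its values in $W$ and vanishes on $W^{\omega} \supset W$. Hence $N^2 = 0$.
\end{proof}

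\begin{proof}[Proof of Lemma \ref{lm:yomdin}]
Let $c$ be a regular value, and let $\delta = \delta(c)$ be the minimum of $1$ and of the distance from $c$ to the critical values. Fix an integer $s \geq 1$. Using a finite atlas, cover $M$ by $O(\delta^{-2n/s})$ cubes of side $\asymp \delta^{1/s}$, on each of which $F$ differs by at most $\delta/3$ from a Taylor polynomial $P$ of degree less than $s$.

In such a cube, the set $Y = \{|P - c| \leq \delta/3\}$ contains the part of $F^{-1}(c)$ lying in the cube, and it is contained in $F^{-1}(B(c,\delta))$. Since $F$ is a trivial fibration over $B(c,\delta)$, each connected component of $Y$ meets at most one component of $F^{-1}(c)$. The set $Y$ is semi-algebraic, so its number of components is bounded in terms of $n$ and $s$ only \cite{YC}. Therefore
\[ N(c) \leq C_s \, \delta(c)^{-2n/s}. \]
By the quantitative Sard theorem, $|\{c : \delta(c) < \varepsilon\}| \leq C\varepsilon^{1/2}$ for small $\varepsilon$. As $N$ vanishes outside $F(M)$, the function $N^q$ is integrable as soon as $2nq/s < 1/2$. Since $s$ is arbitrary, the lemma follows.
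\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko. \emph{Singularities of differentiable maps, Vol. II}. Birkh\"auser, 1988.

\bibitem{Ati} M. F. Atiyah. Convexity and commuting Hamiltonians. \emph{Bull. London Math. Soc.} 14, 1982.

\bibitem{BF} A. V. Bolsinov and A. T. Fomenko. \emph{Integrable Hamiltonian systems: geometry, topology, classification}. Chapman \& Hall/CRC, 2004.

\bibitem{BMS} M. Bordemann, E. Meinrenken and M. Schlichenmaier. Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N \to \infty$ limits. \emph{Comm. Math. Phys.} 165, 1994.

\bibitem{BG} L. Boutet de Monvel and V. Guillemin. \emph{The spectral theory of Toeplitz operators}. Annals of Mathematics Studies 99, 1981.

\bibitem{Charb} A.-M. Charbonnel. Comportement semi-classique du spectre conjoint d'op\'erateurs pseudodiff\'erentiels qui commutent. \emph{Asymptotic Anal.} 1, 1988.

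\bibitem{Cha1} L. Charles. Berezin-Toeplitz operators, a semi-classical approach. \emph{Comm. Math. Phys.} 239, 2003.

\bibitem{Cha2} L. Charles. Quasimodes and Bohr-Sommerfeld conditions for the Toeplitz operators. \emph{Comm. Partial Differential Equations} 28, 2003.

\bibitem{Cha3} L. Charles. Symbolic calculus for Toeplitz operators with half-form. \emph{J. Symplectic Geom.} 4, 2006.

\bibitem{CPV} L. Charles, \'A. Pelayo and S. \VN. Isospectrality for quantum toric integrable systems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46, 2013.

\bibitem{CP} Y. Colin de Verdi\`ere and B. Parisse. \'Equilibre instable en r\'egime semi-classique. II. Conditions de Bohr-Sommerfeld. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 61, 1994.

\bibitem{CV} Y. Colin de Verdi\`ere and S. \VN. Singular Bohr-Sommerfeld rules for 2D integrable systems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 36, 2003.

\bibitem{Hel} J. W. Helton. An operator algebra approach to partial differential equations. Propagation of singularities and spectral theory. \emph{Indiana Univ. Math. J.} 26, 1977.

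\bibitem{LFP} Y. Le Floch and \'A. Pelayo. Symplectic geometry and spectral properties of classical and quantum coupled angular momenta. \emph{J. Nonlinear Sci.} 29, 2019. arXiv:1607.05419.

\bibitem{LFPV} Y. Le Floch, \'A. Pelayo and S. \VN. Inverse spectral theory for semiclassical Jaynes-Cummings systems. \emph{Math. Ann.} 364, 2016, and correction.

\bibitem{LFV} Y. Le Floch and S. \VN. The inverse spectral problem for quantum semitoric systems. arXiv:2104.06704.

\bibitem{PPV} \'A. Pelayo, L. Polterovich and S. \VN. Semiclassical quantization and spectral limits of $\hbar$-pseudodifferential and Berezin-Toeplitz operators. \emph{Proc. Lond. Math. Soc.} 109, 2014.

\bibitem{PV} \'A. Pelayo and S. \VN. Spectral limits of semiclassical commuting self-adjoint operators. In \emph{A mathematical tribute to Professor Jos\'e Mar\'ia Montesinos Amilibia}, Madrid, 2016.

\bibitem{SZ} D. A. Sadovski\'i and B. I. Zhilinski\'i. Monodromy, diabolic points, and angular momentum coupling. \emph{Phys. Lett. A} 256, 1999.

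\bibitem{SV} D. Sepe and S. \VN. Integrable systems, symmetries, and quantization. \emph{Lett. Math. Phys.} 108, 2018. arXiv:1704.06686.

\bibitem{VN00} S. \VN. Bohr-Sommerfeld conditions for integrable systems with critical manifolds of focus-focus type. \emph{Comm. Pure Appl. Math.} 53, 2000.

\bibitem{VN07} S. \VN. Moment polytopes for symplectic manifolds with monodromy. \emph{Adv. Math.} 208, 2007.

\bibitem{Wil} J. Williamson. On the algebraic problem concerning the normal forms of linear dynamical systems. \emph{Amer. J. Math.} 58, 1936.

\bibitem{Y83} Y. Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264, 1983.

\bibitem{Y85} Y. Yomdin. Global bounds for the Betti numbers of regular fibers of differentiable mappings. \emph{Topology} 24, 1985.

\bibitem{YC} Y. Yomdin and G. Comte. \emph{Tame geometry with application in smooth analysis}. Lecture Notes in Mathematics 1834, Springer, 2004.

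\end{thebibliography}

\end{document}
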